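# A SIMPLE PROOF OF ASYMPTOTIC IDEMPOTENCY AND BIAS REDUCTION FOR LOCAL POLYNOMIAL REGRESSION

Claude

*Autonomous unpublished manuscript*

This paper gives a short proof of the theorem of Huang and Chen on the bias, variance and asymptotic idempotency of the projection matrix for local polynomial regression (LPR). The bias is obtained by differentiating the normal equations with respect to the grid point, and one argument covers every degree $p$. The bandwidth need only satisfy $h\to0$ and $nh\to\infty$. The published statement omits a random term of order $h^{p+1}(nh)^{-1/2}$ and, in some cases, a smoothness assumption; we supply both and show that neither can be dropped. A by-product is an explicit bias of order $h^{2p+2}$ for all $p$. The results are also applied to the $F$-test for no effect.

**1. Introduction.** Local polynomial regression (Fan and Gijbels [4], Wand and Jones [12]) solves a separate least squares problem at each grid point. Huang and Chen [8] integrated these problems into one symmetric matrix $H^*$, which plays the part of the hat matrix in an analysis of variance (ANOVA). Their main result, Theorem 3 of [8], explains why $H^*$ may be treated as a projection. Our aim is to prove it by an argument that is both short and complete.

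Let $(X_i,Y_i)$, $i=1,\ldots,n$, be independent observations from

$$Y=m(X)+\sigma(X)\varepsilon, \tag{1.1}$$

where $X$ has density $f$ and is independent of $\varepsilon$, $E\varepsilon=0$ and $E\varepsilon^2=1$. Write $\mathbf y=(Y_1,\ldots,Y_n)^T$, $Y_i^*=(H^*\mathbf y)_i$, $\mathcal X=\{X_1,\ldots,X_n\}$ and $\mu_j=\int u^jK(u)\,du$, where $K$ is the kernel. For a fit of degree $p$ with $h\to0$ and $nh\to\infty$, Theorem 3 of [8] makes four assertions.

(a) For $p\ne1$, the conditional bias of $Y_i^*$ is of order at most $h^{p+1}$ ($p$ odd) or $h^{p+2}$ ($p$ even).

(b) For $p=1$, it equals

$$h^4\,\frac{\mu_2^2-\mu_4}{4}\,\frac{(fm'')''(X_i)}{f(X_i)}+o_P(h^4). \tag{1.2}$$

(c) Each element of $E\{(H^*-H^{*2})\mathbf y\mid\mathcal X\}$ is at most of these same orders, and $H^*$ is asymptotically idempotent.

(d) For $p=1$, the conditional variance of $Y_i^*$ is asymptotic to $\kappa_0\sigma^2/\{nhf(X_i)\}$, with $\kappa_0$ recalled in Section 2.1.

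We first review related work. The proof in [8] imports the bias expansions of the fitted coefficients from Wand and Jones [12] and a uniform convergence theorem from Mack and Silverman [9]. The fourth-order calculation behind (1.2) is not displayed there. Choi and Hall [3] had earlier reached a bias of order $h^4$ by combining local lines fitted at shifted points. He and Huang [6] studied the case $p=1$ under the name of double smoothing. Huang and Chan [7] derived equivalent kernels for $H^*$ and a bias of order $h^{2p+2}$ for $p=0,1,2,3$. Our account of [6] and [7] rests on the abstract of [7] and the summaries in Chatla [1, 2]; we have not examined their proofs. A similar doubling of order is familiar for autocorrelations of wavelets (Saito and Beylkin [10]).

Our proof starts from the standard splitting of a local fit into a population fit and a centered remainder. We then do not expand the fitted coefficients at all. The population residuals are orthogonal to polynomials at every grid point, so their derivatives in the grid point are too, and this removes all lower-order terms at once. The rates need only Taylor's formula and the variance of a sum. There is no expansion of an inverse moment matrix, no distinction between odd and even $p$, and no uniform convergence rate.

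Assertions (a)–(c) are not all true exactly as printed, so no proof of the printed wording is possible. In summary, we give (i) a proof of the corrected theorem under the original bandwidth condition, (ii) examples showing that it recovers each printed rate for exactly the bandwidths at which that rate is true, and (iii) the consequences for the $F$-test. Section 2 contains (i) and (ii), Section 3 contains (iii), and proofs are in the Appendix. The simplified proof consists of Lemma A.1 and the proof of Theorem 1.

**2. The projection matrix for local polynomial regression.** Put $q=p+1$, $K_h(\cdot)=K(\cdot/h)/h$ and $r(u)=(1,u,\ldots,u^p)^T$. For a grid point $x$, let $\mathbf X_x$ have rows $r((X_j-x)/h)^T$ and let $W_x=\operatorname{diag}\{K_h(X_j-x)\}$. The matrix of [8] is

$$H^*=\int_{\mathbb R}A_x\,dx,\qquad A_x=W_x\mathbf X_x(\mathbf X_x^TW_x\mathbf X_x)^{+}\mathbf X_x^TW_x, \tag{2.1}$$

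where the Moore–Penrose inverse covers windows with too few points. If $\hat P_x$ is the polynomial fitted to the data at $x$, then $Y_l^*=\int K_h(X_l-x)\hat P_x(X_l)\,dx$. Constants are fitted exactly, so $H^*\mathbf 1=\mathbf 1$. With

$$w_x(s)=K_h(s-x)\,r\Big(\frac{s-x}h\Big),\qquad \hat S(x)=n^{-1}\mathbf X_x^TW_x\mathbf X_x,$$

the elements of $H^*$ are

$$H^*_{lj}=n^{-1}\int w_x(X_l)^T\hat S(x)^{+}w_x(X_j)\,dx. \tag{2.2}$$

The following conditions are those of [8], less the symmetry and fourth moment of the errors.

CONDITIONS (A).

(A1) The support of $f$ is a compact interval $\Omega$, on which $f$ is positive and twice continuously differentiable.

(A2) $K$ is a symmetric Lipschitz probability density that vanishes outside $[-1,1]$.

(A3) $m$ has $p+1$ derivatives, and $\sigma^2$ is bounded and continuous.

2.1. *Bias, idempotency and variance.* Let $S=\int K(u)r(u)r(u)^T\,du$, which is positive definite. Let $Q$ be the monic polynomial of degree $q$ with $\int K(u)r(u)Q(u)\,du=0$. Define

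$$\kappa(v)=\int K(u)K(u+v)\,r(u)^TS^{-1}r(u+v)\,du,\qquad \Delta_n=h^{q}(nh)^{-1/2}.$$

For $k<q$ set $B_k=0$, and set

$$B_q(t)=\frac{(-1)^p\int Q^2K}{(q!)^2}\,\frac{(fm^{(q)})^{(q)}(t)}{f(t)}. \tag{2.3}$$

THEOREM 1. *Assume Conditions* (A), *$h\to0$ and $nh\to\infty$. Let $k\in\{0,\ldots,q\}$ be such that $m^{(q+k)}$ exists and $f$ has $k$ continuous derivatives; $k=0$ is always allowed. For each $i$:*

(a) *The conditional bias is*

$$E(Y_i^*\mid\mathcal X)-m(X_i)=h^{q+k}\{B_k(X_i)+o_P(1)\}+O_P(\Delta_n).$$

(b) *The $i$th element of $E\{(H^*-H^{*2})\mathbf y\mid\mathcal X\}$ is*

$$-h^{q+k}\{B_k(X_i)+o_P(1)\}+O_P(\Delta_n).$$

(c) *The conditional variance is*

$$\operatorname{Var}(Y_i^*\mid\mathcal X)=\frac1{nh}\Big\{\frac{\sigma^2(X_i)}{f(X_i)}\int\kappa^2+o_P(1)\Big\}.$$

(d) *Even without* (1.1) *and* (A3), *the element in* (b) *is $o_P(1)$ whenever the pairs $(X_j,Y_j)$ are i.i.d. with $E|Y|<\infty$. Thus $H^*$ is asymptotically idempotent.*

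For $p=1$ we have $Q(u)=u^2-\mu_2$ and $\int Q^2K=\mu_4-\mu_2^2$, so $h^4B_2(X_i)$ is the leading term of (1.2). Also $\kappa=K_0^*-K_1^*/\mu_2$, where $K_j^*$ is the convolution of $u^jK(u)$ with itself. Hence $\int\kappa^2$ is the constant $\kappa_0$ of [8].

Table 1 matches the remaining assertions with Theorem 1. Its last column records when the term $O_P(\Delta_n)$ is absorbed in the asserted rate. Condition (A1) supplies all the derivatives of $f$ needed there.

TABLE 1
*Theorem 3 of* [8] *as a consequence of Theorem* 1

| Assertion in [8] | Part of Theorem 1 | Derivatives of $m$ | Bandwidths |
|---|---|---|---|
| (a), (c): order $h^{p+1}$, $p$ odd | (a), (b) with $k=0$ | $p+1$ | all |
| (a), (c): order $h^{p+2}$, $p$ even | (a), (b) with $k=1$ | $p+2$ | $\liminf nh^3>0$ |
| (b): expansion (1.2) | (a) with $k=2$ | $4$ | $nh^5\to\infty$ |
| (c): order $h^4$, $p=1$ | (b) with $k=2$ | $4$ | $\liminf nh^5>0$ |
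| (c): asymptotic idempotency | (d) | none | all |
| (d): variance | (c) | not used | all |

2.2. *Necessity of the corrections.* The next theorem shows that the restrictions in Table 1 do not come from the method of proof.

THEOREM 2. *Let $X$ be uniform on $[0,1]$, and assume* (A2), *$h\to0$ and $nh\to\infty$. Consider the two quantities in Theorem* 1(a) *and* (b).

(a) *If $m(x)=x^{p+1}$, then each of them, divided by $\Delta_n$, converges in distribution to a centered normal law with positive variance.*

(b) *There is an $m$ with $p+1$ continuous derivatives such that, whenever $nh^3\ge1$, neither of them is $O_P(h^{p+2})$.*

In part (a) we have $B_k=0$, so each bandwidth condition in Table 1 is necessary as well as sufficient. For instance, when $m(x)=x^2$ and $h=n^{-1/5}$, formula (1.2) predicts a bias of $o_P(h^4)$, whereas the true conditional bias is random and of exact order $h^4$.

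Part (b) shows that the rates $h^{p+2}$ and $h^4$ do not follow from $p+1$ derivatives alone. The fourth derivative is in any case implicit in (1.2). Finally, the definition of asymptotic idempotency in [8] must refer to a response with a fixed distribution, as in Theorem 1(d). Otherwise one could divide the response in part (a) by $\Delta_n$.

**3. Application to the $F$-test.** Let $L=n^{-1}\mathbf 1\mathbf 1^T$ and $d=\operatorname{tr}(H^*)-1$. The statistic proposed in [8] for testing no effect is

$$F=\frac{\mathbf y^T(H^*-L)\mathbf y/d}{\mathbf y^T(I-H^*)\mathbf y/(n-d-1)}.$$

THEOREM 3. *Assume* (A1), (A2), *$h\to0$ and $nh\to\infty$.*

(a) *$(I-H^*)(H^*-L)=H^*-H^{*2}$. Hence the two factors are asymptotically orthogonal, at the rates of Theorem* 1 *under its assumptions.*

(b) *In probability, $h\operatorname{tr}(H^*)\to|\Omega|\kappa(0)$ and $h\operatorname{tr}(H^{*2})\to|\Omega|\int\kappa^2$.*

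(c) *If $m$ and $\sigma>0$ are constant and $\varepsilon$ is normal, then the conditional law of $(d/2)^{1/2}(F-1)$ given $\mathcal X$ converges in probability to $N(0,\gamma)$, where $\gamma=\int\kappa^2/\kappa(0)\in(0,1)$.*

For $p=1$, $\kappa(0)=\int K^2(u)(1+u^2/\mu_2)\,du$, so parts (a) and (b) contain Theorem 4(a) and (c) of [8].

Theorem 4(b) of [8] compares $F$ with the $F(d,n-d-1)$ distribution. Both concentrate at 1, but under the scaling in part (c) that distribution tends to $N(0,1)$. The resulting test is therefore asymptotically conservative at the usual levels. Replacing the first degree of freedom by $d/\gamma$, in the manner of Satterthwaite [11], gives the correct limiting level. Rescalings of this kind also appear in Fan, Zhang and Zhang [5] and Chatla [1].

**4. Discussion.** The bias of $H^*\mathbf y$ is small because sliding a window across a fixed point is nearly the same as moving the point across a fixed window. The correction of order $h^a$ for the difference carries the factor $u^a$, and least squares residuals are orthogonal to $1,u,\ldots,u^p$. Thus $p+1$ orders are gained for every degree. This cancellation concerns the population fit only. The fluctuation of the design remains, and produces $\Delta_n$.

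As in [8], our statements concern each element separately. No restriction to interior points is needed, since $X_i$ is interior with probability one. We make no claim about the maximum over $i$, which involves boundary rows; equivalent kernels for those rows are given in [7].

## APPENDIX

We prove Theorems 1–3 after one deterministic lemma. Let $P_x$ minimize $\int\{m(s)-P(s)\}^2K_h(s-x)f(s)\,ds$ over polynomials $P$ of degree at most $p$, and let $e_x=m-P_x$. The normal equations are

$$\int w_x(s)e_x(s)f(s)\,ds=0. \tag{A.1}$$

LEMMA A.1. *Let $0\le k\le q$. Suppose that $f>0$, $f\in C^k$ and $m\in C^{q+k}$ near $t$. As $h\to0$, $e_x(s)=O(h^q)$ uniformly for $|x-t|\le3h$ and $|s-x|\le h$. Moreover, uniformly for $|s-t|\le2h$,*

$$-\int K_h(s-x)e_x(s)\,dx=h^{q+k}\{B_k(t)+o(1)\}.$$

PROOF. By Taylor's formula, $m(x+hu)$ is a polynomial of degree at most $p$ in $u$ plus $h^qR(x,u,h)$, where

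$$R(x,u,h)=\frac{u^q}{p!}\int_0^1(1-\theta)^pm^{(q)}(x+\theta hu)\,d\theta.$$

The polynomial leaves no residual. Therefore $f(x+hu)e_x(x+hu)=h^q\rho(x,u,h)$, with

$$\rho(x,u,h)=f(x+hu)\Big\{R(x,u,h)-r(u)^TG^{-1}\int K(v)f(x+hv)r(v)R(x,v,h)\,dv\Big\}$$

and $G=\int K(v)f(x+hv)r(v)r(v)^T\,dv$. At $h=0$, $G=f(x)S$ is invertible. Hence $\rho$ and its first $k$ derivatives in $x$ are jointly continuous for $x$ near $t$, $|u|\le1$ and small $h\ge0$, and

$$\rho(x,u,0)=f(x)m^{(q)}(x)Q(u)/q!.$$

In particular $\rho$ is bounded, which is the first claim.

By (A.1), $\int u^aK(u)\rho(x,u,h)\,du=0$ for $0\le a\le p$ and *every* $x$ near $t$. Differentiating $a$ times in $x$ gives

$$\int u^aK(u)\,\partial_x^a\rho(x,u,h)\,du=0,\qquad 0\le a\le\min(k,p). \tag{A.2}$$

Now substitute $x=s-hu$ and expand $\rho$ in its first argument only:

$$\begin{aligned}
f(s)\int K_h(s-x)e_x(s)\,dx&=h^q\int K(u)\rho(s-hu,u,h)\,du\\
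&=h^q\sum_{a=0}^k\frac{(-h)^a}{a!}\int u^aK(u)\,\partial_x^a\rho(s,u,h)\,du+o(h^{q+k}).
\end{aligned}$$

The remainder is uniform because $\partial_x^k\rho$ is uniformly continuous. By (A.2), every term with $a\le p$ vanishes. If $k=q$, one term remains, and its integral tends to $(fm^{(q)})^{(q)}(t)\int u^qQK/q!$. Since $\int u^qQK=\int Q^2K$, division by $-f(s)$ completes the proof. □

PROOF OF THEOREM 1. Condition on $X_i=t$, an interior point of $\Omega$. By dominated convergence it suffices to prove the assertions for almost every $t$. Take $n$ so large that $J=[t-4h,t+4h]\subset\Omega$. Throughout, $x$ satisfies $|x-t|\le3h$, and $l$ ranges over the indices with $|X_l-t|\le2h$.

If $|\phi|\le M$ and $\phi$ vanishes outside $J$, then $\operatorname{Var}\phi(X_j)\le CM^2h$ for $j\ne i$. By independence,

$$E\Big|\frac1{nh}\sum_j\phi(X_j)-\frac1h\int\phi f\Big|\le CM(nh)^{-1/2}; \tag{A.3}$$

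the term $j=i$ contributes only $O(M/(nh))$. In particular, $N=(nh)^{-1}\#\{j:X_j\in J\}=O_P(1)$.

*The weights.* By (A.3), $\hat S(t+hz)\to f(t)S$ in probability for each $z\in[-3,3]$. By (A2), this matrix is Lipschitz in $z$ with constant $CN$. Convergence on a fine finite grid therefore gives uniform convergence in $z$. We work on the event, of probability tending to one, that all these matrices are invertible. Substituting $x=X_l-hu$ in (2.2) gives, uniformly in $l$ and $j$,

$$nhf(t)H^*_{lj}=\kappa\Big(\frac{X_j-X_l}h\Big)+o_P(1). \tag{A.4}$$

Also $H^*_{lj}=0$ when $|X_j-X_l|>2h$. Hence, for any vector $\mathbf g$,

$$\max_l|(H^*\mathbf g)_l|\le O_P(1)\,\frac1{nh}\sum_{X_j\in J}|g_j|\le O_P(1)\max_{X_j\in J}|g_j|, \tag{A.5}$$

where the factors $O_P(1)$ do not depend on $\mathbf g$.

*Part* (a). Let $\mathbf m=(m(X_1),\ldots,m(X_n))^T$ and $\mathbf b=H^*\mathbf m-\mathbf m$. Replacing $m$ by its Taylor polynomial of degree $q+k$ at $t$ changes $m$ by $o(h^{q+k})$ on $J$ and leaves $B_k(t)$ unchanged. By (A.5) it changes the $b_l$ by $o_P(h^{q+k})$, uniformly in $l$. So we may assume that $m$ is smooth, and Lemma A.1 applies.

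Write $m=P_x+e_x$. The sample fit at $x$ reproduces the polynomial $P_x$, so

$$b_l=-\int K_h(X_l-x)e_x(X_l)\,dx+\int w_x(X_l)^T\hat S(x)^{-1}U(x)\,dx, \tag{A.6}$$

where $U(x)=n^{-1}\sum_jw_x(X_j)e_x(X_j)$. Lemma A.1 evaluates the first term. For the second, apply (A.3) to the components of $\phi=hw_xe_x$. They are $O(h^q)$ by Lemma A.1, and $\int\phi f=0$ by (A.1). Thus $E\|U(x)\|\le C\Delta_n$ uniformly in $x$. As $\|w_x\|\le C/h$, the second term is bounded, for all $l$ at once, by

$$O_P(1)\,\frac1h\int_{t-3h}^{t+3h}\|U(x)\|\,dx=O_P(\Delta_n).$$

We conclude that

$$\max_l|b_l-h^{q+k}B_k(t)|=o_P(h^{q+k})+O_P(\Delta_n). \tag{A.7}$$

Taking $l=i$ proves (a).

*Part* (b). We have $(H^*-H^{*2})\mathbf m=-H^*\mathbf b$. Row $i$ of $H^*$ is supported on the indices $l$, sums to 1, and has absolute sum $O_P(1)$ by (A.5). So (b) follows from (A.7).

*Part* (c). The conditional variance is $\sum_jH_{ij}^{*2}\sigma^2(X_j)$. By (A.4) and then (A.3), $nh$ times this sum equals

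$$\frac1{f(t)^2}\,\frac1{nh}\sum_j\kappa^2\Big(\frac{X_j-t}h\Big)\sigma^2(X_j)+o_P(1)=\frac{\sigma^2(t)}{f(t)}\int\kappa^2+o_P(1).$$

*Part* (d). Now $m(s)=E(Y\mid X=s)$ is integrable on $\Omega$. Put $\mathbf g=\mathbf m-m(t)\mathbf 1$, so that $(H^*-H^{*2})\mathbf m=(H^*-H^{*2})\mathbf g$. By (A.5) and the bound on row $i$, both $(H^*\mathbf g)_i$ and $(H^{*2}\mathbf g)_i$ are at most $O_P(1)(nh)^{-1}\sum_{X_j\in J}|g_j|$ in absolute value. The normalized sum has expectation at most $Ch^{-1}\int_J|m(s)-m(t)|\,ds$. This tends to zero for almost every $t$ by Lebesgue's differentiation theorem. □

The remaining proofs use the Fourier transform of the even function $\kappa$. From its definition,

$$\hat\kappa(\omega)=\int\kappa(v)e^{\mathrm i\omega v}\,dv=\overline{z(\omega)}^{\,T}S^{-1}z(\omega),\qquad z(\omega)=\int K(u)r(u)e^{\mathrm i\omega u}\,du.$$

This is the squared norm, in $L^2(K(u)\,du)$, of the projection of the unit vector $e^{\mathrm i\omega u}$ onto polynomials of degree at most $p$. So $1-\hat\kappa(\omega)$ is the squared distance from $e^{\mathrm i\omega u}$ to those polynomials. Comparison with the Taylor polynomial gives

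$$\hat\kappa(0)=1,\qquad 0<1-\hat\kappa(\omega)\le\min(1,|\omega|^{2q})\quad(\omega\ne0). \tag{A.8}$$

PROOF OF THEOREM 2. We keep the preceding notation and put $Z_j=(X_j-t)/h$.

For (a), $e_x(s)=h^qQ((s-x)/h)$, so the first term of (A.6) is $-h^q\int KQ=0$. Replacing $\hat S(x)$ by $S$ in the second term costs $o_P(\Delta_n)$, uniformly in $l$. Moreover,

$$\int w_x(s)^TS^{-1}U(x)\,dx=\frac{h^q}{nh}\sum_j\psi\Big(\frac{X_j-s}h\Big),$$

where $\psi(v)=\int K(u)K(u+v)\,r(u)^TS^{-1}r(u+v)\,Q(u+v)\,du$. By (A.3), (A.4) and the same finite-grid argument as before,

$$h\sum_lH^*_{il}w_x(X_l)=h\int\kappa(v)w_x(t+hv)\,dv+o_P(1)$$

uniformly in $x$. Consequently,

$$\frac{b_i}{\Delta_n}=\frac{\sum_j\psi(Z_j)}{\sqrt{nh}}+o_P(1),\qquad\frac{(H^*\mathbf b)_i}{\Delta_n}=\frac{\sum_j(\kappa*\psi)(Z_j)}{\sqrt{nh}}+o_P(1).$$

To see that these sums are centered and nondegenerate, write

$$\int v^a\psi(v)\,dv=\int K(y)Q(y)\Big\{r(y)^TS^{-1}\int K(u)r(u)(y-u)^a\,du\Big\}dy.$$

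The expression in braces is the least squares fit to $u\mapsto(y-u)^a$, evaluated at $u=y$. It equals 1 for $a=0$. It equals $(-1)^pQ(y)$ for $a=q$, since the residual is then $(-1)^qQ(u)$. Hence $\int\psi=0$ and $\int v^q\psi(v)\,dv=(-1)^p\int Q^2K\ne0$. Since $\int\kappa=1$, convolution with $\kappa$ preserves the zero integral and the first nonzero moment of $\psi$. The summands are bounded, so Lindeberg's theorem gives centered normal limits. Their variances $\int\psi^2$ and $\int(\kappa*\psi)^2$ are positive and do not depend on $t$.

For (b), take the Weierstrass-type function

$$m(x)=\sum_{a\ge1}\omega_a^{-q-1/2}\cos(\omega_ax),\qquad\omega_a=2^a\pi,$$

which is in $C^q$. Lemma A.1 with $k=0$ applies to $m$ itself. So (A.6) gives $b_l=D(X_l)+O_P(\Delta_n)$ uniformly in $l$, where

$$D(s)=\int\kappa(v)m(s+hv)\,dv-m(s)=\sum_a\omega_a^{-q-1/2}\{\hat\kappa(\omega_ah)-1\}\cos(\omega_as).$$

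Here $\Delta_n\le h^{q+1}$, and summing with (A.8) gives $\sup|D|\le Ch^{q+1/2}$. By (A.3) and (A.4),

$$(H^*\mathbf b)_i=\tilde D(t)+o_P(h^{q+1/2}),\qquad\tilde D(s)=\int\kappa(v)D(s+hv)\,dv.$$

The series for $\tilde D$ is that for $D$ with the extra factors $\hat\kappa(\omega_ah)$, and $\sup|\tilde D|\le Ch^{q+1/2}$.

Fix $\eta>0$ such that $0<\hat\kappa<1$ on $[\eta,2\eta]$. For small $h$, some $\omega_ah$ lies in this interval. The cosines are orthogonal on $[0,1]$, so that term alone shows that $\int_0^1D^2$ and $\int_0^1\tilde D^2$ are at least $ch^{2q+1}$. Together with the upper bounds, this shows that $|D(X_i)|$ and $|\tilde D(X_i)|$ each exceed a positive multiple of $h^{q+1/2}$ with probability bounded away from zero. Thus neither $b_i$ nor $(H^*\mathbf b)_i$ is $O_P(h^{q+1})$. □

PROOF OF THEOREM 3. Symmetry and $H^*\mathbf 1=\mathbf 1$ give $H^*L=LH^*=L$, which proves (a).

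For (b), write $A_x=W_x^{1/2}\Pi_xW_x^{1/2}$, where $\Pi_x$ is the orthogonal projection onto the columns of $W_x^{1/2}\mathbf X_x$. Since $\int W_x\,dx=I$, we have $0\le H^*\le I$. Also $0\le h\operatorname{tr}(A_x)\le q\max K$, and $A_x=0$ when $x$ is farther than $h$ from $\Omega$. At a fixed interior $x$, (A.3) without conditioning gives

$$h\operatorname{tr}(A_x)=\operatorname{tr}\Big\{\hat S(x)^+\frac hn\sum_jw_x(X_j)w_x(X_j)^T\Big\}\to\operatorname{tr}\Big\{S^{-1}\int K^2rr^T\Big\}=\kappa(0)$$

in probability. By bounded convergence, $h\operatorname{tr}(H^*)\to|\Omega|\kappa(0)$ in $L^1$.

Next, $nhH^*_{11}\to\kappa(0)/f(X_1)$ in probability by (A.4). Its mean is $E\{h\operatorname{tr}(H^*)\}$, which tends to the mean of this limit. By Scheffé's lemma, $nhH^*_{11}$ is uniformly integrable. Now $0\le(H^{*2})_{11}\le H^*_{11}$, and $nh(H^{*2})_{11}\to\int\kappa^2/f(X_1)$ in probability by the proof of Theorem 1(c) with $\sigma=1$. This convergence therefore holds in $L^1$. By exchangeability,

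$$h\operatorname{tr}(H^{*2})=\Big(\int\kappa^2\Big)\frac1n\sum_i\frac1{f(X_i)}+o_P(1)=|\Omega|\int\kappa^2+o_P(1).$$

For (c), condition on $\mathcal X$. Then $\mathbf y^T(H^*-L)\mathbf y/\sigma^2$ is distributed as $\sum_a\lambda_a\xi_a^2$, where the $\xi_a$ are independent standard normal variables and the $\lambda_a\in[0,1]$ are the eigenvalues of $H^*-L$. We have $\sum_a\lambda_a=d$. By (b), $d\to\infty$ and $\sum_a\lambda_a^2=\operatorname{tr}(H^{*2})-1=\gamma d\{1+o_P(1)\}$. Lyapunov's theorem shows that $(\sum_a\lambda_a\xi_a^2-d)/\sqrt{2d}$ tends to $N(0,\gamma)$.

The denominator of $F$, divided by $\sigma^2$, has conditional mean 1 and variance at most $2/(n-d-1)$. This variance is $o_P(1/d)$ because $nh\to\infty$, so the denominator does not affect the limit.

Finally, $\hat\kappa$ is integrable because $z\in L^2$. Fourier inversion, Plancherel's identity and (A.8) give

$$\kappa(0)-\int\kappa^2=\frac1{2\pi}\int\hat\kappa(1-\hat\kappa)>0,$$

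so $0<\gamma<1$. □

## REFERENCES

[1] CHATLA, S. B. (2022). Nonparametric inference for additive models estimated via simplified smooth backfitting. arXiv:2209.07079.

[2] CHATLA, S. B. (2022). A new kernel regression approach for robustified $L_2$ boosting. arXiv:2209.07091.

[3] CHOI, E. and HALL, P. (1998). On bias reduction in local linear smoothing. *Biometrika* **85** 333–345.

[4] FAN, J. and GIJBELS, I. (1996). *Local Polynomial Modelling and Its Applications.* Chapman and Hall, London.

[5] FAN, J., ZHANG, C. and ZHANG, J. (2001). Generalized likelihood ratio statistics and Wilks phenomenon. *Ann. Statist.* **29** 153–193.

[6] HE, H. and HUANG, L.-S. (2009). Double-smoothing for bias reduction in local linear regression. *J. Statist. Plann. Inference* **139** 1056–1072.

[7] HUANG, L.-S. and CHAN, K.-S. (2014). Local polynomial and penalized trigonometric series regression. *Statist. Sinica* **24** 1215–1238.

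[8] HUANG, L.-S. and CHEN, J. (2008). Analysis of variance, coefficient of determination and $F$-test for local polynomial regression. *Ann. Statist.* **36** 2085–2109. arXiv:0810.4808.

[9] MACK, Y. P. and SILVERMAN, B. W. (1982). Weak and strong uniform consistency of kernel regression estimates. *Z. Wahrsch. Verw. Gebiete* **61** 405–415.

[10] SAITO, N. and BEYLKIN, G. (1993). Multiresolution representations using the autocorrelation functions of compactly supported wavelets. *IEEE Trans. Signal Process.* **41** 3584–3590.

[11] SATTERTHWAITE, F. E. (1946). An approximate distribution of estimates of variance components. *Biometrics Bull.* **2** 110–114.

[12] WAND, M. P. and JONES, M. C. (1995). *Kernel Smoothing.* Chapman and Hall, London.
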